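\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Spin}[3]{\#\textnormal{2}\textsc{Spin}$(#1,#2,#3)$}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\xh}{\widehat{x}}
\let\epsilon\varepsilon

\title{A Short Proof of Spatial Mixing and Approximation for Ferromagnetic 2-Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the spatial mixing theorem and the fully polynomial-time approximation scheme (FPTAS) of Guo and Lu for ferromagnetic 2-spin systems. It covers their whole parameter range, with no degree bound. The threshold is handled by one application of the mean value theorem, and the truncated potential function is replaced by the relative error of an edge message.
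\end{abstract}

\maketitle

\section{Introduction}

A $2$-spin system places a spin, $0$ or $1$, on each vertex of a finite simple graph $G=(V,E)$. Neighboring spins interact through the matrix $\left[\begin{smallmatrix}\beta&1\\1&\gamma\end{smallmatrix}\right]$, and each vertex $v$ carries an external field $\lambda_v>0$. A configuration $\sigma:V\to\{0,1\}$ has weight
\[
  w(\sigma)=\beta^{e_0(\sigma)}\gamma^{e_1(\sigma)}\prod_{v:\,\sigma(v)=0}\lambda_v,
\]
where $e_i(\sigma)$ counts the edges with spin $i$ at both ends. The partition function is $Z(G)=\sum_\sigma w(\sigma)$, and the Gibbs measure gives $\sigma$ probability $w(\sigma)/Z(G)$. We write $p_v$ for the probability that $v$ has spin $0$.

For anti-ferromagnetic systems ($\beta\gamma<1$), the complexity of approximating $Z(G)$ is governed by uniqueness on regular trees \cite{Wei06,LLY13,SST14,SS14,GSV16}. Less is known about ferromagnetic systems ($\beta\gamma>1$), for which we assume $\beta\le\gamma$ by symmetry. Markov chains give a randomized approximation scheme for uniform fields up to $\gamma/\beta$ \cite{JS93,GJP03,LLZ14}. Guo and Lu \cite{GL18} introduced the threshold
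\[
  \lambda_c:=\left(\frac{\gamma}{\beta}\right)^{\frac{\Delta_c+1}{2}},
  \qquad\text{where }\ \Delta_c:=\frac{\sqrt{\beta\gamma}+1}{\sqrt{\beta\gamma}-1}.
\]
Below $\lambda_c$ they proved spatial mixing on all trees and, if $\beta\le1$, obtained an FPTAS on all graphs. This is close to optimal, since for $\beta<\gamma$ the problem is \#BIS-hard once fields above $(\gamma/\beta)^{(\lfloor\Delta_c\rfloor+2)/2}$ are allowed \cite{LLZ14}.

The same regime has been revisited several times. Shao and Sun \cite{SS21} deduced zero-freeness from contraction of the tree recursion. Li and Xie \cite{LX21} reached $\lambda_c$ by a direct argument in the complex plane, which gives an FPTAS for bounded degrees and a quasi-polynomial time algorithm in general. Feng, Guo, and Yang \cite{FGY26a} proved rapid mixing of Glauber dynamics, building on the correlation decay analysis of \cite{GL18}.

\subsection{Our Contribution}

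We give a simpler proof of the two main theorems of Guo and Lu, in the general form that allows non-uniform fields \cite[Theorems 1.1, 1.2, 3.5, and 3.6]{GL18}.

\begin{theorem}\label{thm:mixing}
Let $\beta\gamma>1$, $0<\beta\le\gamma$, and $0<\lambda<\lambda_c$. There are constants $C>0$ and $0<\alpha<1$, depending only on $(\beta,\gamma,\lambda)$, with the following property. If two finite trees with roots $v$ and $v'$ have all fields in $(0,\lambda]$, and have the same structure and fields up to depth $\ell$, then $\abs{p_v-p_{v'}}\le C\alpha^\ell$.
\end{theorem}

In \cite{GL18} the bound is written $O(\exp(-\ell))$, and the proof there gives $C\alpha^\ell$ as well. The base has to depend on the parameters (see Section~\ref{sec:rate}). The second theorem concerns the following problem.

\begin{description}
\item[Name] \Spin{\beta}{\gamma}{(0,\lambda]}
\item[Instance] A graph $G$ with a field $\lambda_v\in(0,\lambda]$ at each vertex.
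\item[Output] $Z(G)$.
\end{description}

\begin{theorem}\label{thm:algorithm}
Let $\beta\gamma>1$, $0<\beta\le1$, and $0<\lambda<\lambda_c$. Then \Spin{\beta}{\gamma}{(0,\lambda]} has an FPTAS.
\end{theorem}

Strong spatial mixing for $\beta\le 1$ follows too (Corollary~\ref{cor:ssm}).

The original proof has three parts. First, two inequalities about $\lambda_c$ are established by differentiating three auxiliary functions, with separate arguments on the two sides of $\sqrt{\gamma/\beta}$. Second, a potential function with derivative $\min\{1/t,\,1/(x\log\frac{\lambda}{x})\}$ is constructed, where the cut-off $t$ is tuned to the decay rate, and each piece is checked. Third, a general framework turns such a potential into an algorithm.

We keep the correlation decay approach and shorten all three parts. Our first observation is that, in logarithmic coordinates, $\lambda_c$ is exactly the value for which the tangent to the edge message at its inflection point passes through the origin. Both inequalities then follow from one line of calculation (Lemma~\ref{lem:key}). Our second observation is that edge messages lie in a compact interval of positive numbers, whatever the degrees. We can therefore measure their relative error, with no cut-off, and a vertex with $d$ children shrinks this error by a factor $\alpha^d$ (Lemma~\ref{lem:contraction}). One induction then gives the estimate from which both theorems follow (Lemma~\ref{lem:estimate}).

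Several ingredients come from earlier work. The recursion is due to Weitz \cite{Wei06}. The statement of Lemma~\ref{lem:key} is \cite[Lemma 3.3]{GL18} in different coordinates, and only its proof is ours. Relative error is Thompson's metric \cite{Tho63}, the standard tool for monotone sublinear maps, and concavity of the Ising recursion has been exploited in \cite{PP10,DM10}. Section~\ref{sec:heuristics} relates our metric to the constructions in \cite{GL18,LX21}. Stopping the recursion sooner at vertices of high degree is an idea of Li, Lu, and Yin \cite{LLY12}, and the sum of degrees along a path is used for this purpose in \cite{FGY26a}. The proofs below do not rely on any of these results.

\section{Preliminaries}

Throughout, $\beta\gamma>1$, $0<\beta\le\gamma$, and $0<\lambda<\lambda_c$ are fixed. In particular $\gamma>1$. All constants depend on these three numbers only. An \emph{instance} is a graph together with its fields. An FPTAS is a deterministic algorithm that, given an instance and $\epsilon\in(0,1)$, finds $\widehat Z$ with $e^{-\epsilon}\le\widehat Z/Z(G)\le e^{\epsilon}$ in time polynomial in the input size and $1/\epsilon$.

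We work with the ratio $R_{G,v}:=p_v/(1-p_v)$. The map $R\mapsto R/(1+R)$ is $1$-Lipschitz on $[0,\infty)$, so it suffices to bound differences of ratios.

\subsection{The Self-Avoiding Walk Recursion}

Let $v_1,\dots,v_d$ be the neighbors of $v$, listed according to a fixed order on $V$. We form the following smaller instances.
\begin{itemize}
\item For $G_i$, delete $v$, multiply the field of $v_j$ by $\beta$ for $j<i$, and divide it by $\gamma$ for $j>i$. Then keep only the connected component of $v_i$.
\item For $G^-$, delete $v$ and divide the field of every $v_j$ by $\gamma$.
\end{itemize}
Define
\[
  F_v(x_1,\dots,x_d):=\lambda_v\prod_{i=1}^d\frac{\beta x_i+1}{x_i+\gamma}.
\]
The next proposition is Weitz's recursion with the pinned vertices absorbed into the fields. Its routine proof is in Section~\ref{sec:recursion-proof}.

\begin{proposition}\label{prop:recursion}
For every instance $G$ and vertex $v$ of degree $d$,
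\[
  R_{G,v}=F_v(R_{G_1,v_1},\dots,R_{G_d,v_d})
  \qquad\text{and}\qquad
  Z(G)=\gamma^d\,(1+R_{G,v})\,Z(G^-).
\]
\end{proposition}

Call an instance \emph{admissible} if its fields lie in $(0,\lambda]$ and either $\beta\le1$ or the graph is a tree. If $G$ is admissible, then so is every $G_i$. Indeed, when $\beta\le1$ no field increases, and when $G$ is a tree, $G_i$ is the subtree at $v_i$ with its original fields.

\section{Correlation Decay below \texorpdfstring{$\lambda_c$}{the Critical Field}}

We first show that one step of the recursion is a contraction, and then deduce both theorems.

\subsection{One Step of the Recursion}

Define the \emph{message} of a ratio $x\ge0$, and the same function in logarithmic coordinates, by
\[
  m(x):=\log\frac{x+\gamma}{\beta x+1},
  \qquad
  \psi(u):=m(\lambda_c e^{-u}).
\]
Note that $m'(x)=-\frac{\beta\gamma-1}{(\beta x+1)(x+\gamma)}<0$. Let $\xh:=\sqrt{\gamma/\beta}$ and $b:=\log(\lambda_c/\xh)$. For $x=\lambda_ce^{-u}=\xh e^{b-u}$ we get
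\begin{equation}\label{eqn:derivative}
  \psi'(u)=\frac{\beta\gamma-1}{\beta\gamma+1+\beta x+\gamma/x}
  =\frac{\beta\gamma-1}{\beta\gamma+1+2\sqrt{\beta\gamma}\,\cosh(u-b)}.
\end{equation}
Thus $\psi'(u)$ is positive and decreases as $\abs{u-b}$ grows, and $\psi'(b)=1/\Delta_c$. Since $\xh+\gamma=\xh(\beta\xh+1)$, we have $\psi(b)=\log\xh$. The definition of $\lambda_c$ says that $b=\Delta_c\log\xh$. Hence
\begin{equation}\label{eqn:tangent}
  b\ge0\qquad\text{and}\qquad\psi(b)=b\,\psi'(b).
\end{equation}

\begin{lemma}\label{lem:key}
For all $u\ge0$, we have $\psi(u)\ge u\,\psi'(u)$.
\end{lemma}

\begin{proof}
By \eqref{eqn:tangent} and the mean value theorem, there is a $\xi$ between $b$ and $u$ such that
\[
  \psi(u)=b\,\psi'(b)+(u-b)\,\psi'(\xi)\ \ge\ u\,\psi'(\xi)\ \ge\ u\,\psi'(u).
\]
The inequalities hold because $b,u\ge0$ and, by \eqref{eqn:derivative}, $\psi'(b)\ge\psi'(\xi)\ge\psi'(u)$.
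\end{proof}

Let $\delta:=\log(\lambda_c/\lambda)>0$ and $\mu:=m(\lambda)=\psi(\delta)$. Lemma~\ref{lem:key} gives $\mu>0$, so $m$ maps $[0,\lambda]$ onto the positive interval $[\mu,\log\gamma]$. As $F_v(\mathbf x)=\lambda_v\exp(-\sum_i m(x_i))$, it follows that
\begin{equation}\label{eqn:range}
  F_v\text{ maps }[0,\lambda]^d\text{ into }(0,\lambda]\text{ whenever }0<\lambda_v\le\lambda.
\end{equation}
We measure the distance between $x,y\in[0,\lambda]$ by the relative error of their messages,
\[
  D(x,y):=\abs{\log m(x)-\log m(y)}.
\]
On the compact interval $[0,\lambda]$, the function $\log m$ has a continuous derivative that never vanishes. So there are constants $K,L>0$ with
\begin{equation}\label{eqn:compare}
  \abs{x-y}\le K\,D(x,y)\quad\text{and}\quad D(x,y)\le L\qquad\text{for all }x,y\in[0,\lambda].
\end{equation}

\begin{lemma}\label{lem:contraction}
There is a constant $0<\alpha<1$ such that for all $d\ge1$, $\lambda_v\in(0,\lambda]$, and $\mathbf x,\mathbf y\in[0,\lambda]^d$,
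\[
  D\big(F_v(\mathbf x),F_v(\mathbf y)\big)\le\alpha^d\max_i D(x_i,y_i).
\]
\end{lemma}

\begin{proof}
Let $s:=\sum_i m(x_i)$ and $s':=\sum_i m(y_i)$. Both are at least $\mu d$. The ratio $s/s'$ is a weighted average of the ratios $m(x_i)/m(y_i)$, so $\abs{\log s-\log s'}\le\max_iD(x_i,y_i)$.

With $\delta_v:=\log(\lambda_c/\lambda_v)\ge\delta$, the messages of $F_v(\mathbf x)$ and $F_v(\mathbf y)$ are $\psi(\delta_v+s)$ and $\psi(\delta_v+s')$. Apply the mean value theorem to $t\mapsto\log\psi(\delta_v+e^t)$. For some $u$ between $\delta_v+s$ and $\delta_v+s'$,
\[
  D\big(F_v(\mathbf x),F_v(\mathbf y)\big)=\frac{(u-\delta_v)\psi'(u)}{\psi(u)}\abs{\log s-\log s'}
  \le\kappa(u)\max_iD(x_i,y_i),
\]
where $\kappa(u):=(u-\delta)\psi'(u)/\psi(u)$. Since $u\ge\delta+\mu d$, it is enough to find $c>0$ such that $\kappa(u)\le e^{-cu}$ for all $u\ge\delta$. We can then take $\alpha:=e^{-c\mu}$.

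By \eqref{eqn:derivative} and $\psi(u)\ge\mu$, we have $\kappa(u)=O(ue^{-u})$. So there is a $u_0>\delta$ such that $\kappa(u)\le e^{-u/2}$ for $u\ge u_0$. For $\delta\le u\le u_0$, Lemma~\ref{lem:key} gives $\kappa(u)\le1-\delta/u\le e^{-\delta u/u_0^2}$. Hence $c:=\min\{1/2,\,\delta/u_0^2\}$ works.
\end{proof}

\subsection{Trees and General Graphs}

We run the recursion with an integer budget $\ell$, paying one unit for each child. If $v$ has degree $d$ in $G$, let
\[
  \Rh_\ell(G,v):=
  \begin{cases}
    0 & \text{if }\ell\le0,\\[2pt]
    F_v\big(\Rh_{\ell-d}(G_1,v_1),\dots,\Rh_{\ell-d}(G_d,v_d)\big) & \text{if }\ell>0.
  \end{cases}
\]
Each recursive call lowers the budget by at least one. Hence $\Rh_\ell(G,v)$ depends only on the fields and the neighbor lists of the vertices at distance less than $\ell$ from $v$. On a tree, the order of the lists is irrelevant.

\begin{lemma}\label{lem:estimate}
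If $G$ is admissible, then $\big|\Rh_\ell(G,v)-R_{G,v}\big|\le KL\alpha^\ell$ for every vertex $v$ and integer $\ell$.
\end{lemma}

\begin{proof}
We show by induction on the number of vertices that both numbers lie in $[0,\lambda]$ and that their distance $D$ is at most $L\alpha^\ell$. The lemma then follows from \eqref{eqn:compare}.

Every $G_i$ is admissible, so the first claim follows from Proposition~\ref{prop:recursion} and \eqref{eqn:range}. If $\ell\le0$, the distance is at most $L\le L\alpha^\ell$. If $\ell>0$ and $d=0$, both numbers equal $\lambda_v$. Otherwise, Proposition~\ref{prop:recursion} and Lemma~\ref{lem:contraction} bound the distance by $\alpha^d\cdot L\alpha^{\ell-d}=L\alpha^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Both trees are admissible, and $\Rh_\ell$ takes the same value at their roots. By Lemma~\ref{lem:estimate}, the theorem holds with $C:=2KL$.
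\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Let $G$ have $n$ vertices. Delete them one at a time using the second identity of Proposition~\ref{prop:recursion}. This gives
\[
  Z(G)=\gamma^{\abs E}\prod_{k=1}^n(1+R_k),
\]
where $R_k$ is the ratio of the $k$th vertex in the instance that remains just before its deletion. Each of these instances is admissible, since $\beta\le1$ and fields only decrease. Choose a positive integer $\ell=O(\log(2n/\epsilon))$ with $nKL\alpha^\ell\le\epsilon$, and let $\widehat Z$ be the same expression with each $R_k$ replaced by its estimate of budget $\ell$. As $\log(1+x)$ is $1$-Lipschitz on $[0,\infty)$, Lemma~\ref{lem:estimate} gives $|\log\widehat Z-\log Z(G)|\le\epsilon$.

Evaluating $\Rh_\ell$ involves at most $2^\ell$ calls with positive budget. Indeed, if $d=0$ or $d\ge\ell$ there is only one, and otherwise by induction there are at most
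\[
  1+d\,2^{\ell-d}\le(d+1)\,2^{\ell-d}\le2^\ell.
\]
Each of them takes $\mathrm{poly}(n)$ operations, including its calls with non-positive budget. The total is $(2n/\epsilon)^{O(1)}$ operations. For rational data the bit cost is polynomial as well, because $x\mapsto\frac{\beta x+1}{x+\gamma}$ adds $O(1)$ bits to a fraction, and the length of a product is at most the sum of the lengths.
\end{proof}

The same estimate gives strong spatial mixing. Write $p_v^\sigma$ for the probability that $v$ has spin $0$ conditioned on a partial configuration $\sigma$.

\begin{corollary}\label{cor:ssm}
Let $\beta\le1$, let $G$ have fields in $(0,\lambda]$, and let $\Lambda\subseteq V$. If $\sigma,\tau\in\{0,1\}^\Lambda$ agree at all vertices of $\Lambda$ within distance $\ell\ge0$ of $v$, then $\abs{p_v^\sigma-p_v^\tau}\le2KL\alpha^{\ell}$.
\end{corollary}

\begin{proof}
This is trivial if $v\in\Lambda$. Otherwise, conditioning amounts to deleting $\Lambda$ and multiplying each remaining field by $\beta$ for every neighbor pinned to $0$, and by $1/\gamma$ for every neighbor pinned to $1$. The two resulting instances are admissible. They have the same graph, and the same fields at distance less than $\ell$ from $v$. So they share $\Rh_\ell$, and Lemma~\ref{lem:estimate} applies.
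\end{proof}

\subsection{Heuristics behind \texorpdfstring{$D(x,y)$}{D(x,y)}}\label{sec:heuristics}

This subsection is only explanatory. In the variable $u=\log(\lambda_c/R)$, the recursion reads
\[
  u_v=\delta_v+\sum_{i=1}^d\psi(u_{v_i}).
\]
Lemma~\ref{lem:key} says that $\psi(u)/u$ is non-increasing, so $\psi$ does not amplify relative errors. Neither does summation, and adding the exactly known term $\delta_v\ge\delta$ dilutes them. The dilution is weak only when $u_v$ is large, and there $\psi$ is nearly flat.

This also accounts for the threshold. Replacing $\lambda_c$ by a larger number in the definition of $\psi$ increases $b$ but leaves $\psi(b)$ and $\psi'(b)$ unchanged. Lemma~\ref{lem:key} then fails at $u=b$.

For a uniform field, the logarithm of the sum of the incoming messages is $\log\log(\lambda/R)$. Up to sign, this is the potential of \cite{GL18} before truncation. It blows up as $R$ tends to $0$ or $\lambda$, which is why a cut-off is needed there. We measure the error of a single message instead, and this quantity is bounded. Li and Xie \cite{LX21} also use the message as a coordinate. Their triangular regions in the complex plane can be viewed as a counterpart of relative error.

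\subsection{Discussion of the \texorpdfstring{$\beta>1$}{beta>1} case}

Lemmas~\ref{lem:key} and~\ref{lem:contraction} do not use $\beta\le1$. That assumption serves only to keep the fields of $G_i$ at most $\lambda$ when $G$ has cycles. Guo and Lu conjectured that Theorem~\ref{thm:algorithm} extends to $\beta>1$, and our argument does not settle this. Algorithms for $\beta>1$ with a smaller threshold are given in \cite{GLL20,FGY26b}.

\section{Missing Proofs}

\subsection{Proof of Proposition~\ref{prop:recursion}}\label{sec:recursion-proof}

For $0\le i\le d$, let $W_i$ be the partition function of $G-v$ after the fields of $v_1,\dots,v_i$ are multiplied by $\beta$ and those of $v_{i+1},\dots,v_d$ are divided by $\gamma$. The configurations of $G$ with $\sigma(v)=0$ have total weight $\lambda_vW_d$, and those with $\sigma(v)=1$ have total weight $\gamma^dW_0$. Since $W_0=Z(G^-)$, the second identity follows. Moreover,
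\[
  R_{G,v}=\frac{\lambda_vW_d}{\gamma^dW_0}=\lambda_v\prod_{i=1}^d\frac{W_i}{\gamma W_{i-1}}.
\]
Consider $G_i$ before the other components are discarded, and let $A_0$ and $A_1$ be the total weights of its configurations in which $v_i$ has spin $0$ and $1$, respectively. Then
\[
  W_i=\beta A_0+A_1,\qquad \gamma W_{i-1}=A_0+\gamma A_1,\qquad A_0/A_1=R_{G_i,v_i}.
\]
So the $i$th factor equals $(\beta R_{G_i,v_i}+1)/(R_{G_i,v_i}+\gamma)$, which gives the first identity. \qed

\subsection{Details about the Decay Rate}\label{sec:rate}

The base $\alpha$ in Theorem~\ref{thm:mixing} cannot always be taken to be $1/e$. Let $\beta=\gamma=3$, so that $\lambda_c=1$, and take a uniform field $\lambda<1$. The ratios at the endpoints of longer and longer paths are the iterates of $f(x)=\lambda\frac{3x+1}{x+3}$ starting from $\lambda$. They decrease strictly to the positive fixed point $x^*$ of $f$, and the quotient of consecutive differences tends to $f'(x^*)$. As $\lambda\to1$, we have $x^*\to1$ and $f'(x^*)\to1/2>1/e$.

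\end{document}
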